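# Ends of Spin(9) manifolds from the Hopf identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Lam's one-end theorem and splitting theorem for complete manifolds with holonomy Spin(9). The first follows from a Bochner identity whose only algebraic input is that the octonionic Hopf map sends $S^{15}$ to $S^8$. The second reduces to showing that a monotone function of one variable is constant.

## 1. Statement and previous work

Let $M$ be a complete, connected, noncompact Riemannian 16-manifold with holonomy group Spin(9). By Alekseevskii [A] and Brown–Gray [BG], $M=\Gamma\backslash X$, where $X$ is the Cayley hyperbolic plane. This is also the starting point of Lam [L]. As there, we normalize the sectional curvature to have range $[-4,-1]$.

Let $\lambda_1(M)$ be the bottom of the $L^2$ spectrum of $-\Delta$. An *end* is an unbounded component of $M\setminus K$, where $K$ is a compact smooth domain. There are finitely many for each $K$. Statements such as "$M$ has one end" refer to every $K$.

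**Theorem A.** *If $M$ has infinite volume, then $\lambda_1(M)\ge 96$ and $M$ has exactly one end of infinite volume.*

**Theorem B.** *If $\lambda_1(M)=121$, then either $M$ has one end, or $M$ is isometric to $\mathbb R\times N$ with the metric*
$$dt^2+e^{-4t}\sum_{k=2}^{8}\omega_k^2+e^{-2t}\sum_{k=9}^{16}\omega_k^2 .$$
*Here $N$ is a compact quotient of a horosphere of $X$, and $\omega_2,\dots,\omega_{16}$ is a local orthonormal coframe of $N$. The two sums are globally defined.*

Lam's two main theorems are Theorem B and the one-end conclusion of Theorem A under the hypothesis $\lambda_1(M)\ge216/7$. That hypothesis forces infinite volume, so both theorems are proved here at full strength.

### Known proofs

Lam's one-end proof uses the parallel 8-form, a refined Kato inequality, Li–Tam theory, decay and gradient estimates, and an analysis of the equality case.

The stronger Theorem A is also known. Corlette [C1, Theorems 4.2, 4.4, 7.1] proved the bound $96$, and the one-end statement for convex cocompact $\Gamma$. Carron and Pedon [CP] proved that $M$ has one end if all its ends have infinite volume. Wróbel [W] obtains exactly one infinite-volume end for every infinite-volume quotient. His deduction is the shortest I know, but it rests on Kostant's theorem [K] that $F_4^{-20}$ has property (T), and on Delorme's vanishing theorem [D].

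Theorem B was proved for general locally symmetric spaces by Li–Wang [LW2] and Ji–Li–Wang [JLW]. The argument of [LW2], which Lam follows, tests the Poincaré inequality on an exponential of a Busemann function. It controls the error terms by volume comparison and the sharp volume decay theorem of [LW1].

### What is new

The statements are not new. The contribution is a proof that uses none of the results just listed. It has two steps which, to my knowledge, are new in this form.

1. **Lemma 1** is a Bochner identity with a positive zero-order term, derived from the Hopf identity. Its constant is found by substituting one function, so no curvature contraction is computed. It replaces both property (T) and Lam's analytic machinery, and it gives Corlette's constant $96$.
2. **Lemma 3** reduces the rigidity in Theorem B to one variable. It needs only that an end has finite volume, with no growth or decay estimate and no structure theory of cusps.

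The mechanism of Lemma 1, in which third derivatives cancel against a parallel tensor, goes back to Matsushima [M]; see also Corlette [C2] and Mok–Siu–Yeung [MSY]. The use of the Busemann function of a finite-volume end, and of its exponential as a test function, is due to Li and Wang [LW2].

## 2. Standard background

**The group Spin(9)** (see [H, Chapter 14] and [F]). Let $V$ be the 9-dimensional space of operators on $\mathbb O^2=\mathbb R^{16}$ of the form
$$A(x,y)=(sx+qy,\ \bar qx-sy),\qquad s\in\mathbb R,\ q\in\mathbb O,$$
with norm $|A|^2=s^2+|q|^2$. Each $A$ is symmetric and trace-free, and $A^2=|A|^2\,\mathrm{Id}$. The group Spin(9) is generated by products of two unit elements of $V$, and it acts orthogonally on $V$ by conjugation.

Let $I_1,\dots,I_9$ be an orthonormal basis of $V$, so that $\operatorname{tr}(I_\alpha I_{\alpha'})=16\,\delta_{\alpha\alpha'}$. For $v=(x,y)$ we have $\langle Av,v\rangle=s(|x|^2-|y|^2)+2\langle q,x\bar y\rangle$. This gives the **Hopf identity**
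$$\sum_\alpha\langle I_\alpha v,v\rangle^2=(|x|^2-|y|^2)^2+4|x|^2|y|^2=|v|^4. \tag{1}$$

Let $|v|=1$. By (1), $J_v=\sum_\alpha\langle I_\alpha v,v\rangle I_\alpha$ is a unit element of $V$ with $\langle J_vv,v\rangle=1$. It is therefore a trace-free orthogonal involution fixing $v$. Write $v^\perp=P_7\oplus P_8$ for the splitting into its $+1$ and $-1$ eigenspaces, of dimensions 7 and 8.

By the holonomy principle, $V$ defines a parallel subbundle of $\operatorname{End}(TM)$. The $I_\alpha$ exist only locally, but $\sum_\alpha I_\alpha\otimes I_\alpha$ is a global parallel tensor.

**The geometry of $X$.** The Jacobi operator $R(\cdot,v)v$ equals $-4$ on $P_7$ and $-1$ on $P_8$ [BG]. This does not depend on octonionic conventions, since $v^\perp$ has only one splitting of type $7+8$ invariant under the stabilizer Spin(7) of $v$.

For a ray $\sigma$ in $X$, let $b(y)=\lim_{t\to\infty}\big(t-d(y,\sigma(t))\big)$ be its Busemann function. It is smooth, $|\nabla b|=1$, and every unit tangent vector is a value of $\nabla b$ for some such $b$.

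The differential of the flow of $\nabla b$ is given by the Jacobi fields that stay bounded as $t\to+\infty$ [HI]. Hence, up to parallel transport,
$$\text{the time-}t\text{ flow of }\nabla b\text{ scales }P_7\text{ by }e^{-2t}\text{ and }P_8\text{ by }e^{-t}. \tag{2}$$
So, with $v=\nabla b$, the Hessian of $b$ has eigenvalues $0,-2,-1$ on $\mathbb Rv,P_7,P_8$. Equivalently,
$$\operatorname{Hess}b=2\,v\otimes v-\tfrac32\,\mathrm{Id}-\tfrac12J_v,\qquad \Delta b=-22. \tag{3}$$

**Analysis.** On a complete manifold, $C_c^\infty$ is dense in $H^1$ and is a core for the self-adjoint operator $L=-\Delta$ [S]. In particular,
$$\lambda_1(M)\int\varphi^2\le\int|\nabla\varphi|^2\qquad(\varphi\in H^1). \tag{4}$$
Taking $\varphi=1$ shows that finite volume implies $\lambda_1=0$.

Fix $p\in M$ and put $r=d(p,\cdot)$. We use the cutoffs $\eta_R=\min\{1,(2-r/R)_+\}$. They increase to $1$ as $R\to\infty$, and $|\nabla\eta_R|\le1/R$.

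## 3. Proof of Theorem A

For a smooth function $u$ put
$$\Delta_\alpha u=\operatorname{tr}(I_\alpha\operatorname{Hess}u),\qquad T_u=\sum_\alpha(\Delta_\alpha u)\,I_\alpha .$$
The section $T_u$ of $V$ does not depend on the basis. We use the norm of $V$, so $|T_u|^2=\sum_\alpha(\Delta_\alpha u)^2$ and $|T_uw|=|T_u|\,|w|$ for every tangent vector $w$.

**Lemma 1.** *For every smooth function $u$ on $M$,*
$$\operatorname{div}(T_u\nabla u)=|T_u|^2+\langle\nabla u,\nabla\Delta u\rangle+96\,|\nabla u|^2. \tag{5}$$

*Proof.* In an orthonormal frame let
$$S_{ijkl}=\sum_\alpha(I_\alpha)_{ij}(I_\alpha)_{kl}-\delta_{ij}\delta_{kl}.$$
Since $\sum_\alpha I_\alpha\otimes I_\alpha$ is parallel, the product rule gives
$$\mathcal E(u):=\operatorname{div}(T_u\nabla u)-|T_u|^2-\langle\nabla u,\nabla\Delta u\rangle=\sum_{i,j,k,l}S_{ijkl}\,u_i\,\nabla_ju_{kl}.$$
Differentiating (1) in a direction $w$ gives $S(w,v,v,v)=0$ for all $v,w$. So the totally symmetric part of $\nabla^3u$ contributes nothing to $\mathcal E(u)$. By the Ricci identity, the rest of $\nabla^3u$ is a linear function of $\nabla u$, with coefficients given by the curvature tensor. Thus, at each point, $\mathcal E(u)$ is a quadratic form in $\nabla u$ alone.

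It remains to evaluate this form on a unit vector. The question is local, so we work in $X$ and take a Busemann function $b$ with that gradient at the given point. With $v=\nabla b$, (3) gives
$$\Delta_\alpha b=2\langle I_\alpha v,v\rangle-8\langle I_\alpha v,v\rangle=-6\langle I_\alpha v,v\rangle .$$
Hence $T_b=-6J_v$ and $T_b\nabla b=-6\nabla b$ everywhere. Therefore
$$\mathcal E(b)=-6\Delta b-36=132-36=96.\qquad\blacksquare$$

**Corollary 2.** *A harmonic function $f$ on $M$ with $\int_{B(p,R)}|\nabla f|^2=o(R^2)$ is constant.*

*Proof.* Multiply (5) by $\eta_R^2$ and integrate by parts:
$$\int\eta_R^2\big(|T_f|^2+96|\nabla f|^2\big)=-2\int\eta_R\langle T_f\nabla f,\nabla\eta_R\rangle\le\int\eta_R^2|T_f|^2+\int|\nabla\eta_R|^2|\nabla f|^2 .$$
So $96\int\eta_R^2|\nabla f|^2\le R^{-2}\int_{B(p,2R)}|\nabla f|^2\to0$. $\blacksquare$

This contains Lam's theorem that such functions are Cayley-harmonic.

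**Proof of Theorem A.** Integrating (5) for $u\in C_c^\infty$ gives
$$\|Lu\|^2\ge96\,\langle Lu,u\rangle .$$
This extends to the domain of $L$. By the spectral theorem, $L$ has no spectrum in $(0,96)$. An element of $\ker L$ has zero gradient, so it is constant, and it is zero because the volume is infinite. An isolated point of the spectrum would be an eigenvalue, so $\lambda_1(M)\ge96$. In particular $L$ is invertible.

At least one end has infinite volume. Suppose two ends $E_1,E_2$ do. Choose a smooth function $\chi$ which, outside a compact set, equals $1$ on $E_1$ and $0$ elsewhere. Since $\Delta\chi$ has compact support, there is $w\in\operatorname{Dom}L\subset H^1$ with $\Delta w=\Delta\chi$.

The function $\chi-w$ is harmonic with finite energy, so it equals a constant $c$ by Corollary 2. Thus $\chi-c=w\in L^2$. On $E_1$ this forces $c=1$, and on $E_2$ it forces $c=0$, a contradiction. $\blacksquare$

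## 4. Proof of Theorem B

The next lemma holds on any complete Riemannian manifold.

**Lemma 3.** *Let $\rho>0$ and $\lambda_1(M)\ge\rho^2$. Let $\beta$ be a Lipschitz function on $M$ such that*

* *$|\nabla\beta|=1$ almost everywhere,*
* *$\Delta\beta\ge-2\rho$ in the sense of distributions,*
* *$\operatorname{vol}\{\beta>t\}<\infty$ for every $t\in\mathbb R$.*

*Then $\Delta\beta=-2\rho$.*

*Proof.* The nonnegative distribution $\mu=\Delta\beta+2\rho$ is a Radon measure. Let $m=\beta_*\mathrm{vol}$, a locally finite measure on $\mathbb R$.

For $0\le h\in C_c^\infty(\mathbb R)$, test $\mu$ against $\eta_R\,h(\beta)$ and let $R\to\infty$. The term containing $\nabla\eta_R$ is at most $R^{-1}\int h\,dm$ in absolute value, so
$$\int_M h(\beta)\,d\mu=\int_{\mathbb R}(2\rho h-h')\,dm .$$
That is, $(e^{2\rho t}m)'=e^{2\rho t}\beta_*\mu\ge0$ as distributions on $\mathbb R$. Hence
$$dm=e^{-2\rho t}F(t)\,dt\quad\text{with }F\ge0\text{ nondecreasing},$$
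and $\mu=0$ if $F$ is constant.

For $0<\varepsilon<\rho$ and $\tau>0$, put
$$\varphi=f(\min\{\beta,\tau\}),\qquad f(t)=e^{\rho t-\varepsilon|t|}.$$
This function is bounded, $\{\beta>0\}$ has finite volume, and $\int_{\{\beta\le0\}}\varphi^2=\int_{-\infty}^0e^{2\varepsilon t}F\,dt<\infty$. Since also $|\nabla\varphi|\le2\rho\varphi$, we have $\varphi\in H^1$.

Apply (4), and discard the nonpositive contribution of $\{\beta>\tau\}$:
$$0\le\int_M\big(|\nabla\varphi|^2-\rho^2\varphi^2\big)\le\varepsilon(2\rho+\varepsilon)\int_{-\infty}^0e^{2\varepsilon t}F\,dt-\varepsilon(2\rho-\varepsilon)\int_0^\tau e^{-2\varepsilon t}F\,dt .$$
Let $\tau\to\infty$ and substitute $s=2\varepsilon|t|$:
$$(2\rho-\varepsilon)\int_0^\infty e^{-s}F\Big(\frac s{2\varepsilon}\Big)ds\le(2\rho+\varepsilon)\int_0^\infty e^{-s}F\Big(-\frac s{2\varepsilon}\Big)ds .$$
As $\varepsilon\to0$, monotone convergence gives $F(+\infty)\le F(-\infty)$. So $F$ is constant. $\blacksquare$

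**Proof of Theorem B.** Suppose $M\setminus K$ has more than one unbounded component. By Theorem A, one of them, $E$, has finite volume. Take a ray $\sigma$ from $p$ that eventually stays in $E$. Lift it to a ray $\tilde\sigma$ under the covering $\pi:X\to M$, and let $b$ be the Busemann function of $\tilde\sigma$.

We show that $b$ is $\Gamma$-invariant. Define $\beta$ on $M$ by
$$\beta\circ\pi=\sup_{\gamma\in\Gamma}\,b\circ\gamma .$$
Since $\pi$ does not increase distances,
$$\beta(x)\le\lim_{t\to\infty}\big(t-d(x,\sigma(t))\big)\le r(x). \tag{6}$$
So $\beta$ is finite and 1-Lipschitz. We check the hypotheses of Lemma 3 with $\rho=11$.

* Each $b\circ\gamma$ increases at unit rate along some ray from any given point. Hence $\sup_{B(x,s)}\beta\ge\beta(x)+s$ for all $x$ and $s>0$. So $|\nabla\beta|=1$ wherever $\beta$ is differentiable.
* By (3), each $b\circ\gamma-b$ is harmonic. Their supremum $\beta\circ\pi-b$ is continuous, and hence subharmonic. So $\Delta\beta\ge-22$.
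* Let $K\subset B(p,R_0)$. If $x\notin E$ and $t$ is large, a minimizing geodesic from $x$ to $\sigma(t)$ meets $K$. Hence $d(x,\sigma(t))\ge(r(x)-R_0)+(t-R_0)$, and (6) gives $\beta\le2R_0-r$ outside $E$. Each superlevel set of $\beta$ therefore lies in the union of $E$ and a ball, and has finite volume.

Lemma 3 gives $\Delta\beta=-22$. So $\beta\circ\pi-b$ is harmonic on $X$, and smooth by Weyl's lemma. It is nonnegative, and it vanishes at $\tilde\sigma(0)$ by (6). By the strong maximum principle it is identically zero. Thus $b=\beta\circ\pi$ is $\Gamma$-invariant.

The flow of $\nabla b$ now commutes with $\Gamma$ and identifies $M$ with $\mathbb R\times N$, where $N=\Gamma\backslash\{b=0\}$. By (2), the metric has the stated form, with $\omega_2,\dots,\omega_8$ dual to an orthonormal frame of $P_7$ and $\omega_9,\dots,\omega_{16}$ dual to one of $P_8$.

Finally, $N$ is connected because $M$ is. If $N$ were noncompact, the complement of $[-a,a]\times C$ would be connected for every $a>0$ and every compact $C\subset N$. Then $M$ would have one end. So $N$ is compact. $\blacksquare$

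**Remark.** The value $121$ is the largest possible. Spheres in $X$ have area proportional to $(\sinh2r)^7(\sinh r)^8$. So $e^{-sr}\in H^1(M)$ for every $s>11$, and (4) gives $\lambda_1(M)\le s^2$.
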